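\documentclass[12pt]{iopart}
\usepackage{iopams}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\Hm}{\mathcal{H}}
\newcommand{\Nb}{\mathcal{N}}
\newcommand{\step}[1]{\medskip\noindent\emph{#1}:}
\newcommand{\done}{\hfill$\Box$}

\begin{document}

\title{Backreaction in the Presence of Strong Fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that if matter obeys the strong energy condition, then so does the
effective stress-energy tensor of backreaction, even when the actual metric is
not uniformly close to the background. The spacetime must be globally
hyperbolic and compatible with the background time, but it may contain black
holes and other arbitrary regions, provided their volume and boundary area tend
to zero. Outside these regions, uniformly integrable first derivatives and
convergence in measure suffice. Such inhomogeneities cannot accelerate the
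expansion of the universe.
\end{abstract}

\maketitle

In their reply~\cite{GW15} to Buchert et al~\cite{Buchert}, Green and Wald
defend two theorems on the backreaction of small scale
inhomogeneities~\cite{GW11}. A family of solutions $g_{ab}(\lambda)$ of
Einstein's equation approaches a background metric $g^{(0)}_{ab}$, and the
background satisfies Einstein's equation with an additional source $t_{ab}$. If
the matter obeys the weak energy condition, then $t_{ab}$ is traceless and obeys
the weak energy condition. In particular it cannot act as dark energy.

These theorems require $\gamma_{ab}=g_{ab}(\lambda)-g^{(0)}_{ab}$ to tend to zero
uniformly, with bounded first derivatives. This excludes black holes and neutron
stars, near which $\gamma_{ab}$ is of order one however small the objects are.
Green and Wald suggest replacing them by weakly gravitating bodies of the same
mass~\cite{GW11}, but their theorems do not justify the replacement. Our purpose
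is to exclude dark energy without it. The results are described here and the
proof is given in the Appendix.

Later work has gone in three directions. For vacuum families, Huneau and
Luk~\cite{HL} proved Burnett's conjecture~\cite{Burnett} that $t_{ab}$ is the
stress-energy of massless Vlasov matter, assuming in addition a gauge condition
and a bound on second derivatives. Mondino, Ryborz and S\"amann~\cite{MRS} proved
that a lower bound on the timelike Ricci curvature survives locally uniform
convergence of uniformly globally hyperbolic metrics, with no bound on
derivatives. This is the earlier result closest to ours. Both works assume that
$\gamma_{ab}$ is small everywhere. Limits of many black holes have been studied
separately, in special families of initial data and in lattice
models~\cite{Korzynski,Benko,Lattices}. We know of no earlier general theorem
that restricts the backreaction of strong field regions.

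Our framework compares the actual spacetime with the background only outside a
set of holes. Let $(M,g^{(0)}_{ab})$ be a smooth four-dimensional spacetime, and
let $t$ be a smooth function with timelike gradient that increases to the future.
We write $\nabla_a$ for the derivative operator of $g^{(0)}_{ab}$. Norms and the
$k$-dimensional Hausdorff measures $\Hm^k$ are taken with a fixed Riemannian
metric on $M$. For each $\lambda$ in a sequence tending to zero, we are given a
smooth spacetime $(M_\lambda,g_{ab}(\lambda))$ and an open set
$E_\lambda\subset M$, the \emph{exterior}. A neighborhood of the closure of
$E_\lambda$ is identified diffeomorphically with an open subset of $M_\lambda$,
so that $\gamma_{ab}$ is defined there. The boundary
$W_\lambda=\partial E_\lambda$, which we call the \emph{wall}, is assumed to lie
in a countable union of smooth hypersurfaces. We make the following assumptions,
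in which $K$ is an arbitrary compact subset of $M$.

\begin{enumerate}
\item[(i)] $M_\lambda$ is globally hyperbolic and satisfies
$G_{ab}+\Lambda g_{ab}=8\pi T_{ab}(\lambda)$ with a fixed constant $\Lambda$. The
matter obeys the strong energy condition,
$(T_{ab}-\frac12 Tg_{ab})v^av^b\geq0$ for all timelike $v^a$.

\item[(ii)] No future directed causal curve in $M_\lambda$ leads from a point of
$E_\lambda$ to a point of $E_\lambda$ with a smaller value of $t$.

\item[(iii)] $\Hm^4(K\setminus E_\lambda)\to0$ and $\Hm^3(K\cap W_\lambda)\to0$.

\item[(iv)] One of the following holds for all $K$.

(a) On $K\cap E_\lambda$, $\gamma_{ab}\to0$ in measure and $\nabla_a\gamma_{bc}$
is uniformly integrable. (A uniform $L^p$ bound with any $p>1$ is enough for the
latter.)

(b) On $K\cap E_\lambda$, $\gamma_{ab}\to0$ uniformly. Moreover,
$A_\lambda=\sup_\Sigma\Hm^2(\Sigma\cap K\cap W_\lambda)\to0$, where $\Sigma$
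ranges over the achronal subsets of $M_\lambda$.

\item[(v)] For some measurable functions $0\leq\chi_\lambda\leq1$ that vanish
outside $E_\lambda$, the tensors $\chi_\lambda T_{ab}(\lambda)$ are uniformly
integrable on $K$ and converge weakly to a tensor $T^{(0)}_{ab}$.
\end{enumerate}

Condition (v) only specifies which matter is counted in the background
stress-energy. One may always take $\chi_\lambda=0$. If the stress-energy in the
exterior is uniformly integrable, one may take $\chi_\lambda=1$ there, after
passing to a subsequence. Everything else is assigned to the effective
stress-energy tensor, defined by
\begin{equation}
8\pi t_{ab}=G_{ab}(g^{(0)})+\Lambda g^{(0)}_{ab}-8\pi T^{(0)}_{ab}.
\end{equation}

\begin{theorem}\label{thm}
Under assumptions {\rm (i)--(v)}, $t_{ab}$ obeys the strong energy condition.
That is, at almost every point of $M$,
\begin{equation}
\left(t_{ab}-{\textstyle\frac12}\,t^c{}_c\,g^{(0)}_{ab}\right)v^av^b\geq0
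\qquad\mbox{for all timelike }v^a .
\end{equation}
\end{theorem}

If the background is an FLRW metric with scale factor $a$, and $\rho^{(0)}$ and
$P^{(0)}$ are the comoving density and mean pressure of $T^{(0)}_{ab}$, the
theorem gives
\begin{equation}
\frac{\ddot a}{a}\leq\frac{\Lambda}{3}
-\frac{4\pi}{3}\left(\rho^{(0)}+3P^{(0)}\right)\leq\frac{\Lambda}{3}.
\end{equation}
Thus there is no acceleration without a positive cosmological constant.

Nothing beyond (i) and (ii) is assumed about $M_\lambda$ behind the wall. It may
contain horizons, singularities, other asymptotic regions and arbitrary topology.
The holes need not be separated from one another, and the field near them need
not resemble any exact solution. Condition (ii) holds, for example, if $t$ extends
to a time function on $M_\lambda$.

Alternative (a) relaxes both of the bounds of Green and Wald, and it gives a new
statement even when there are no holes. Suppose that smooth metrics on $M$ have
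the level sets of $t$ as Cauchy surfaces and converge weakly in
$W^{1,1}_{\rm loc}$ to a smooth Lorentzian metric for which $t$ has timelike
gradient. Then any common constant lower bound on their timelike Ricci curvatures
holds for the limit. The metrics need not be uniformly bounded, and the terms in
Einstein's equation that are quadratic in $\nabla_a\gamma_{bc}$ need not be
bounded in $L^1$.

Alternative (b) requires no bound on derivatives. Its second condition says that
the total area of the wall is small at every instant. This holds if the holes are
disjoint coordinate tubes of radii $r_i$ about uniformly timelike curves, with
$\sum r_i^2\to0$. Indeed, an achronal set meets the wall of each tube in a
uniformly Lipschitz graph over part of a sphere of radius $r_i$. When there are
no holes, (b) recovers the result of~\cite{MRS} for smooth limits, since global
hyperbolicity and (ii) can then be arranged by restricting to a small lens-shaped
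region. (Continuous limits are also treated in~\cite{MRS}; we do not consider
them.)

Theorem~\ref{thm} extends the exclusion of dark energy, but it does not contain
the theorems of Green and Wald. We assume the strong energy condition where they
assume the weak one; dust, radiation and electromagnetic fields obey both. Matter
that concentrates so strongly as to violate uniform integrability is counted here
in $t_{ab}$, whereas they include it in $T^{(0)}_{ab}$. Finally, we make no claim
that $t_{ab}$ is traceless. When it is, the strong and weak energy conditions for
$t_{ab}$ coincide. In general it is not, as the first of the following examples
shows.

Let $\rho\geq0$ be a smooth, compactly supported function on $\mathbb{R}^3$, not
identically zero, and let $x_i$ be the points of $\lambda\mathbb{Z}^3$ where
$\rho>0$. For $\epsilon=\pm1$, consider the Majumdar--Papapetrou solutions of the
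Einstein--Maxwell equations~\cite{HH},
\begin{equation}
ds^2=-H_\lambda^{-2}dt^2+H_\lambda^2\,dx^2,\qquad
H_\lambda=1+\epsilon\sum_i\frac{\lambda^3\rho(x_i)}{|x-x_i|}.
\end{equation}
Take the holes to be $|x-x_i|\leq\lambda^2$, so that their total area is
$O(\lambda)$. In the exterior, the term from the nearest $x_i$ is $O(\lambda)$,
and the integral of its squared gradient over space is $O(\lambda)$. The other
terms form a Riemann sum. It converges uniformly, together with its gradient, to
the solution $H$ of $\Delta H=-4\pi\epsilon\rho$ that tends to $1$ at infinity.
Hence (ii), (iii), both forms of (iv), and (v) with $\chi_\lambda=1$ in the
exterior all hold. The background is the same metric with $H$ in place of
$H_\lambda$, and $T^{(0)}_{ab}$ is the stress-energy of the Maxwell potential
$H^{-1}dt$. This background is the familiar static solution for charged dust, so
\begin{equation}
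t_{ab}=\epsilon\rho H^{-3}n_an_b ,
\end{equation}
where $n^a$ is the unit static vector field. For $\epsilon=1$ the spacetimes are
the regions outside extremal black holes. They are globally hyperbolic, because
the optical metric $H_\lambda^4dx^2$ is complete. The theorem therefore applies,
and $t^a{}_a\neq0$. For $\epsilon=-1$, take $\rho$ small enough that $H>1/2$, and
let $M_\lambda$ be the region $H_\lambda>0$. The holes now contain naked
singularities. Every assumption holds except global hyperbolicity, and the
conclusion fails.

The condition on the wall cannot be omitted either. Let the background be
$-dt^2+a(t)^2dx^2$ with any smooth $a>0$, and let $E_\lambda$ consist of the slabs
$k\lambda<t<(k+1)\lambda-\lambda^2$, $k\in\mathbb{Z}$. Map the $k$th slab into
Minkowski spacetime by $(t,x)\mapsto(t,a(k\lambda)x)$. Then
$\gamma_{ab}=O(\lambda)$ and $\nabla_a\gamma_{bc}=O(1)$ in the exterior, and every
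assumption holds, with alternative (a), except $\Hm^3(K\cap W_\lambda)\to0$. So
if only the volume of the holes is required to be small, any expansion history
can be assembled from pieces of flat spacetime. This is similar in spirit to the
disconnected universe of Ishibashi and Wald~\cite{IW}.

The proof does not take the weak limit of Einstein's equation. It uses the fact
that the Raychaudhuri equation gives an inequality between volumes swept out by
maximizing geodesics, and that this inequality contains no derivatives of the
metric. Passing such inequalities to a limit is the method of Cavalletti and
Mondino~\cite{CM} and of~\cite{MRS}. The new difficulty is that a maximizing
geodesic may gain an unlimited amount of proper time inside a hole, and may cross
the wall with an unlimited Lorentz factor. Our main step, Lemma~\ref{lem:avoid},
shows that nevertheless almost all maximizing geodesics avoid the holes. There we
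treat the two halves of a geodesic separately, as in the segment inequality of
Cheeger and Colding~\cite{CC}. We also average $|\partial g|$ along a flow of
bounded compression, as is done in the theory of rough vector
fields~\cite{CDL}. Convergence outside a region of small boundary area has been
used in Riemannian geometry, notably by Dong and Song~\cite{DS}.

\appendix
\section{Proof of the Theorem}

We write $g$ for $g^{(0)}_{ab}$ and $g_\lambda$ for $g_{ab}(\lambda)$. Their volume
measures are $\mu$ and $\mu_\lambda$, and their Ricci tensors are $R_{ab}$ and
$R^\lambda_{ab}$. We abbreviate $E_\lambda$ and $W_\lambda$ to $E$ and $W$, and
$\Hm^4(B)$ to $|B|$. Statements about $g_\lambda$ are meant for sufficiently small
$\lambda$, and we pass to subsequences freely.

\step{Reductions} The conclusion is local, and the assumptions are inherited by
open subsets of $M$ with $M_\lambda$ unchanged. We may therefore assume that
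(iii)--(v) hold with $M$ in place of $K$.

In case (a) we may also assume that $\gamma_{ab}\to0$ uniformly on $E$. To see
this, fix $\varepsilon>0$. The subset of $E$ where $|\gamma|>\varepsilon/2$ has
measure tending to zero. By uniform integrability, the integral of the gradient
norm of $|\gamma|$ over $\{\varepsilon/2<|\gamma|<\varepsilon\}$ tends to zero.
The coarea formula and Sard's theorem then give regular values
$c_\lambda\in(\varepsilon/2,\varepsilon)$ with
$\Hm^3(E\cap\{|\gamma|=c_\lambda\})\to0$. Now let $\varepsilon$ tend to zero
sufficiently slowly with $\lambda$, replace $E$ by $E\cap\{|\gamma|<c_\lambda\}$,
and set $\chi_\lambda=0$ on the part removed. The assumptions persist and
$T^{(0)}_{ab}$ is unchanged.

Next, we may assume that $\chi_\lambda T_{ab}$ is uniformly bounded. Indeed, set
$\chi_\lambda=0$ wherever $|\chi_\lambda T_{ab}|>n$. By uniform integrability, the
resulting weak limits tend to $T^{(0)}_{ab}$ in $L^1$ as $n\to\infty$, so the
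conclusion for all $n$ implies the general one. The tensors
$S^\lambda_{ab}=\chi_\lambda(R^\lambda_{ab}-\Lambda g_{ab}(\lambda))$ are then
bounded, and they converge weakly to
$S_{ab}=8\pi(T^{(0)}_{ab}-\frac12T^{(0)}g_{ab})$. By (i), for every
$g_\lambda$-timelike vector $V^a$ at a point of $E$,
\begin{equation}\label{lower}
R^\lambda_{ab}V^aV^b-\Lambda g_\lambda(V,V)\geq S^\lambda_{ab}V^aV^b\geq0 .
\end{equation}
We must show that, at almost every point $x_0$ and for every unit future timelike
$v^a$,
\begin{equation}\label{goal}
R_{ab}v^av^b\geq S_{ab}v^av^b-\Lambda .
\end{equation}
We take $x_0$ to be a Lebesgue point of $S_{ab}$. In case (a), the functions
$1_E|\nabla\gamma|$ converge weakly in $L^1$ along a subsequence, by the
Dunford--Pettis theorem, and we take $x_0$ to be a Lebesgue point of their limit
as well.

\step{Maximizing geodesics} We use the following standard facts about a smooth
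globally hyperbolic spacetime; see chapters 4 and 9 of~\cite{BEE}, sections 2 and
3 of~\cite{McCann}, and~\cite{Moretti}. Let $\tau_\lambda$ be the time separation
of $M_\lambda$, fix $p\in M_\lambda$, and put $u=\tau_\lambda(p,\cdot)$. The
function $u$ is finite and continuous. It is nondecreasing along future directed
causal curves and locally Lipschitz on $I^+(p)$, and its positive level sets are
achronal. The complement $\Omega_p$ of the cut locus in $I^+(p)$ is open and has
full measure in $I^+(p)$, and $u$ is smooth on it. Each $q\in\Omega_p$ is joined
to $p$ by a unique maximizing geodesic. Apart from $p$, this geodesic lies in
$\Omega_p$ and is an integral curve of the unit future timelike field
$U^a=-g_\lambda^{ab}\partial_bu$.

Let $s=u$ be proper time along such a geodesic and let $\theta$ be the expansion
of $U^a$. The flow $\Phi_s$ of $U^a$ has Jacobian $\exp\int\theta\,ds$ with
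respect to $\mu_\lambda$. The Raychaudhuri equation gives
$d\theta/ds\leq-\theta^2/3-R^\lambda_{ab}U^aU^b$, with $\theta=3/s+O(s)$ near $p$.
By (i), $R^\lambda_{ab}U^aU^b\geq-\Lambda$ throughout $M_\lambda$. Comparison with
the corresponding Riccati equation gives
\begin{equation}\label{theta1}
\theta\leq3/s+3\kappa,\qquad 3\kappa^2=\max(\Lambda,0).
\end{equation}
The Raychaudhuri equation also gives
$d[s^2(\theta-3/s)]/ds\leq-s^2R^\lambda_{ab}U^aU^b$, so that
\begin{equation}\label{theta2}
\theta(s)\leq\frac3s-\frac1{s^2}\int_0^s s'^2R^\lambda_{ab}U^aU^b\,ds' .
\end{equation}

\step{The local setting} After an affine change of $t$, choose coordinates $(t,x)$
centered at $x_0$ in which $g$ is the Minkowski metric at $x_0$. We use the
Euclidean metric of these coordinates for norms and measures. Let $\Nb$ be a
convex normal neighborhood of $x_0$ for $g$, with compact closure in a larger one.
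Write $\tau$ for the time separation of $(\Nb,g)$ and $[y,z]$ for the geodesic
segment in $\Nb$ from $y$ to $z$.

For a future directed $g_\lambda$-unit timelike vector $U^a$, let
$\omega=U^a\partial_at$; we call $\omega$ its Lorentz factor. By (ii), the time
orientations of $g_\lambda$ and $g$ agree on $E$. We take $\Nb$ so small that, on
the closure of $\Nb\cap E$, the vector $\partial_t$ is timelike, causal vectors of
either metric satisfy $|dx|\leq2|dt|$, and
\begin{equation}\label{cones}
\omega\geq{\textstyle\frac12},\qquad |U|\leq3\omega,\qquad
{\textstyle\frac12}\omega\leq-g_\lambda(U,\partial_t)\leq2\omega .
\end{equation}
For small $r$, put
\[
Q_r=\{|t|<r,\ |x|<r\},\qquad O=Q_{r/4},\qquad
K=\{|t|\leq r,\ |x|\leq5r\}\subset\Nb .
\]
Consider a causal curve in $M_\lambda$ between two points of $Q_r\cap E$. By (ii),
$t$ stays between its initial and final values as long as the curve is in $E$.
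The curve therefore stays in the interior of $K$ until it first meets $W$, and
likewise after it last meets $W$. Constants $C$ below are independent of $\lambda$
and $r$.

\step{A lower bound on the time separation} The pairs $(y,z)\in\Nb\times\Nb$ with
$[y,z]\not\subset E$ have measure at most $C(|\Nb\setminus E|+\Hm^3(\Nb\cap W))$.
Indeed, such a segment either starts outside $E$ or meets $W$. If its second half
meets $W$ at $w$, then $z=\exp_y(b\exp_y^{-1}w)$ with $1\leq b\leq2$. For fixed
$y$, the area formula bounds the measure of these $z$ by $C\Hm^3(\Nb\cap W)$. The
first half is treated by exchanging $y$ and $z$.

Choose positive numbers $\beta_\lambda\to0$ such that these pairs have measure at
most $\beta_\lambda^2$. Call $y\in\Nb$ \emph{well placed} if $[y,z]\subset E$ for
all $z\in\Nb$ outside a set of measure at most $\beta_\lambda$. Well placed points
lie in $E$, and the points that are not well placed have measure at most
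$\beta_\lambda$.

\begin{lemma}\label{lem:lower}
If well placed points $y_\lambda$, $z_\lambda$ converge to $y,z\in\Nb$, then
$\liminf\tau_\lambda(y_\lambda,z_\lambda)\geq\tau(y,z)$.
\end{lemma}

\noindent\emph{Proof.} We may suppose that $\tau(y,z)>0$. Since
$\beta_\lambda\to0$, there are points $w_\lambda$ tending to the midpoint of
$[y,z]$ such that $[y_\lambda,w_\lambda]$ and $[w_\lambda,z_\lambda]$ lie in $E$.
These segments are uniformly timelike for $g$. They are therefore timelike for
$g_\lambda$, and their total $g_\lambda$-length tends to $\tau(y,z)$.\done

\step{Maximizing geodesics avoid the holes} The corresponding upper bound depends
on the following lemma.

\begin{lemma}\label{lem:avoid}
Let $r$ be sufficiently small. The pairs of points of $O\cap E$ that are joined by
a maximizing timelike geodesic of $M_\lambda$ not contained in $E$ form a set
whose measure tends to zero.
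\end{lemma}

\noindent\emph{Proof.} Fix $p\in O\cap E$; all estimates will be uniform in $p$.
For $q\in Q_r\cap E\cap\Omega_p$, follow the maximizing geodesic from $p$ to $q$
backward from $q$, until it either meets $W$ or reaches its midpoint. Call this
arc the \emph{tail} of $q$. Call $q$ \emph{blocked} if its tail ends at a point
$y_q\in W$.

A geodesic that leaves $E$ either does so for the first time in its first half or
returns for the last time in its second half. The assumptions are invariant under
time reversal, and the pairs in which either point is a cut point of the other
form a null set. It is therefore enough to show that the blocked points of $O$
have measure tending to zero.

A tail lies in $K$, and by \eref{cones} its proper length is at most $4r$. Hence
\begin{equation}\label{long}
u(q)>8r\quad\Longrightarrow\quad q\mbox{ is blocked}.
\end{equation}
On the tail, $u\geq u(q)/2$. Thus \eref{theta1} gives $\int\theta\,ds\leq C$ over
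any part of it, however large $u(q)$ may be. Also, for a given point $y$, the
points $\Phi_s(y)$ whose tails contain $y$ lie on a single causal arc in $K$.
Since $dt=\omega\,ds$, the integral of $\omega(\Phi_s(y))$ over these values of
$s$ is at most $2r$.

These two facts give two estimates, valid for any Borel function $f\geq0$. First,
the change of variables $q=\Phi_s(y)$ at fixed $s$, followed by integration in
$s$, gives
\begin{equation}\label{bulk}
\int_{Q_r\cap E\cap\Omega_p}\omega(q)
\left(\int_{{\rm tail}(q)}f\,ds\right)dq\leq Cr\int_{K\cap E}f .
\end{equation}
Second, let $\nu_a$ be a Euclidean unit conormal of $W$. On each smooth piece of
$W$, the map $(y,s)\mapsto\Phi_s(y)$ has Jacobian at most
$C|\nu_aU^a(y)|\exp\int\theta\,ds$. The area formula therefore gives
\begin{equation}\label{flux}
\int_{\rm blocked}\omega(q)f(y_q)\,dq
\leq Cr\int_{K\cap W\cap\Omega_p}f\,|\nu_aU^a|\,d\Hm^3 .
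\end{equation}

We shall also use the vertical lines $\{|t|<r\}\times\{x\}$ with $|x|<r/4$. A line
that is not contained in $E$ either meets $W$ or lies entirely outside $E$. By
(iii), the corresponding $x$ have measure tending to zero. Along the other lines
$u$ is nondecreasing, and on $\Omega_p$ we have
$\omega/2\leq\partial_tu\leq2\omega$ by \eref{cones}.

\step{Case (b)} On $W$, write $du=\xi+c\nu$, with $\xi$ orthogonal to $\nu$ in the
Euclidean sense. Let a dot denote contraction with $g_\lambda^{ab}$. The equation
$du\cdot du=-1$ gives
\begin{equation}
(\nu_aU^a)^2=(\nu\cdot\xi)^2-(\nu\cdot\nu)(1+\xi\cdot\xi).
\end{equation}
Hence $|\nu_aU^a|\leq C(1+|\xi|)$, where $\xi$ is the gradient of $u$ along the
wall. Take $f$ in \eref{flux} to be the indicator function of $\{u\leq9r\}$. The
coarea formula on $W$ and the achronality of the level sets of $u$ give
\begin{equation}\label{caseb}
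\int_{{\rm blocked},\,u\leq9r}\omega\,dq
\leq Cr\left(\Hm^3(K\cap W)+9rA_\lambda\right)\to0 .
\end{equation}
Since $\omega\geq1/2$, the blocked points with $u\leq9r$ have measure tending to
zero.

To deal with larger values of $u$, let $\phi=\min\{\max(u-8r,0),r\}$. This
function is locally Lipschitz, and by (ii) it vanishes on $E\cap\{t<-r/4\}$.
Almost everywhere in $Q_r\cap E$, its derivative $\partial_t\phi$ vanishes unless
$8r<u<9r$. In that range $\partial_t\phi\leq2\omega$ and the point is blocked, by
\eref{long}. So \eref{caseb} gives $\int_{Q_r\cap E}\partial_t\phi\to0$.
Integrating along the vertical lines contained in $E$, we find that the subset of
$O\cap E$ where $\phi=r$, that is, where $u\geq9r$, has measure tending to zero.
This proves the lemma in case (b).

\step{Case (a)} Call $q$ \emph{boosted} if $\omega$ takes the value $4\omega(q)$
somewhere on its tail. For a boosted point, let $c_q$ be the part of the tail
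between $q$ and the nearest such point. If $q$ is blocked but not boosted, then
$\omega(q)/\omega(y_q)\geq1/4$. Taking $f=1/\omega$ in \eref{flux} and using
$|U|\leq3\omega$, we obtain
\begin{equation}\label{unboosted}
|\{\mbox{blocked, not boosted}\}|\leq Cr\,\Hm^3(K\cap W)\to0 .
\end{equation}
It remains to show that the boosted points of $O$ have measure tending to zero.
Along $c_q$ we have $dt\leq4\omega(q)\,ds$, so \eref{bulk} gives
\begin{equation}\label{bulk2}
\int_{\rm boosted}\left(\int_{c_q}f\,dt\right)dq\leq Cr\int_{K\cap E}f .
\end{equation}
The geodesic equation, together with $|U|\leq3\omega$, gives
\begin{equation}\label{geod}
|dU/dt|\leq C\omega|\partial g_\lambda|,\qquad
|d\log\omega/dt|\leq C|\partial g_\lambda| .
\end{equation}
We proceed in three steps.

\emph{Step 1: $u$ is bounded at well placed points.} By \eref{geod},
$\int_{c_q}|\partial g_\lambda|\,dt\geq1/C$ for every boosted $q$. Our choice of
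$x_0$ as a Lebesgue point gives
$\limsup\int_{K\cap E}|\partial g_\lambda|\leq Cr^4$. By \eref{bulk2}, the boosted
points have measure at most $Cr^5+o(1)$. Together with \eref{long} and
\eref{unboosted}, this gives
\begin{equation}\label{fifth}
|\{q\in Q_r\cap E:u(q)>8r\}|\leq Cr^5+o(1).
\end{equation}
Suppose that $u(z)>8r$ at a well placed point $z\in Q_{r/2}$. The points
$q\in Q_r$ with $t(q)>3r/4$ and $|x(q)-x(z)|<r/8$ have measure $c_0r^4$, with
$c_0>0$ a numerical constant. For small $r$, the segments $[z,q]$ are uniformly
timelike. Except for a set of $q$ of measure $\beta_\lambda$ they lie in $E$, and
then $u(q)>8r$. This contradicts \eref{fifth} if $Cr<c_0$. We fix $r$ this small,
and also so small that the Lorentz factor of a timelike geodesic of $g$ in $K$
changes by less than a factor of $4$. The latter is possible by \eref{geod}
applied to $g$. We conclude that $u\leq8r$ at every well placed point of
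$Q_{r/2}$.

\emph{Step 2: large Lorentz factors are rare.} Except for a set of $x$ whose
measure tends to zero, the vertical line over $x$ lies in $E$ and contains a well
placed point with $r/4<t<r/2$. On such a line, $0\leq u\leq8r$ for $t\leq r/4$.
The integral of $\omega\,dt$ over its intersection with $O\cap\Omega_p$ is
therefore at most $16r$. It follows that, for every $L$,
\begin{equation}\label{rare}
|\{q\in O\cap E\cap\Omega_p:\omega(q)>L\}|\leq Cr^4/L+o(1).
\end{equation}

\emph{Step 3: for fixed $L$, the boosted points with $\omega(q)\leq L$ have
measure tending to zero.} Suppose instead that their measure is bounded away from
zero along a subsequence, where $p$ may depend on $\lambda$. By the de la
Vall\'ee-Poussin criterion, there is a nonnegative function $\Psi$ with
$\Psi(z)/z\to\infty$ as $z\to\infty$ for which
$\int_{K\cap E}\Psi(|\partial g_\lambda|)$ is bounded. Let $N_\lambda$ be the set
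of points that are not well placed, and put
$f=\Psi(|\partial g_\lambda|)+\beta_\lambda^{-1}1_{N_\lambda}$. Then
$\int_{K\cap E}f$ is bounded. By \eref{bulk2}, we can select boosted points
$q_\lambda$ with $\omega(q_\lambda)\leq L$ for which $\int f\,dt$ is bounded along
the arcs $c_{q_\lambda}$.

On these arcs $\omega\leq4L$, and $|\partial g_\lambda|$ is uniformly integrable in
$t$. By \eref{geod}, the unit tangents $U^a$ are bounded and equicontinuous
functions of $t$. A subsequence of the arcs therefore converges in $C^1$ to a
$g$-timelike arc $c$ in $K$. The Lorentz factors at the two ends of $c$ differ by
a factor of $4$; in particular, $c$ is not a single point.

The coordinate time that $c_{q_\lambda}$ spends in $N_\lambda$ is
$O(\beta_\lambda)$. So $c_{q_\lambda}$ contains well placed points that converge
to the two ends of $c$. The arc between these points is maximizing in $M_\lambda$,
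and its length tends to the length of $c$. By Lemma~\ref{lem:lower}, $c$ is
maximizing in $(\Nb,g)$, and so it is a geodesic of $g$. This contradicts our
choice of $r$.

Combining Step 3 with \eref{unboosted} and \eref{rare}, and letting $L\to\infty$,
proves the lemma in case (a).\done

\step{Convergence of geodesics} From now on $r$ is fixed as in
Lemma~\ref{lem:avoid}.

\begin{lemma}\label{lem:conv}
Let $p,q\in O$ with $\tau(p,q)>0$. Suppose that, for all small $\lambda$, both
points are well placed and are joined by a maximizing geodesic $c_\lambda$ lying
in $E$. Then $\tau_\lambda(p,q)\to\tau(p,q)$. When parametrized affinely by
$[0,1]$, the curves $c_\lambda$ converge uniformly to $[p,q]$, and their tangents
converge in $L^1$.
\end{lemma}

\noindent\emph{Proof.} Let $p^-\in\Nb$ lie on the past extension of $[p,q]$, and
put $f=\tau(p^-,\cdot)$. Near the compact set $K'=K\cap\{f\geq f(p)/2\}$, the
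field $F^a=-g^{ab}\partial_bf$ is smooth, unit and future timelike, and $[p,q]$ is
one of its integral curves. On $K'\cap E$, the $g_\lambda$-gradient of $f$ is
timelike, with norm tending uniformly to $1$. Hence $f$ increases along
$c_\lambda$, which therefore stays in $K'$.

Let $\eta\geq0$ be the $g_\lambda$-hyperbolic angle between the unit tangent $U^a$
of $c_\lambda$ and $-g_\lambda^{ab}\partial_bf$. Then
\begin{equation}
\tau(p,q)=f(q)-f(p)=(1+o(1))\int_0^{\tau_\lambda(p,q)}\cosh\eta\,ds .
\end{equation}
By Lemma~\ref{lem:lower}, it follows that $\tau_\lambda(p,q)\to\tau(p,q)$ and
$\int(\cosh\eta-1)\,ds\to0$. Hence $\int(e^\eta-1)\,ds\to0$. On $K'$ the quantity
$|U-F|$ is bounded by a constant times $e^\eta-1$, up to an error that tends
uniformly to zero. Thus $\int|U-F(c_\lambda)|\,ds\to0$. Gronwall's inequality gives
uniform convergence of the curves, and then the same estimate gives convergence of
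the tangents.\done

\step{Passage to the limit} By Lemmas~\ref{lem:lower} and~\ref{lem:avoid} and the
Borel--Cantelli lemma, we may pass to a subsequence with the following property.
Almost every pair $p,q\in O$ with $\tau(p,q)>0$ satisfies the hypotheses of
Lemma~\ref{lem:conv}, and has $q\in\Omega_p$, for all small $\lambda$.

Fix a unit future timelike vector $v^a$ at $x_0$, and extend it with constant
components. Let $0<\ell\leq\delta$ be small. Constants may now depend on $v^a$,
but not on $\delta$ or $\ell$. Choose $p$ with $|p|<\delta\ell$ such that the
property above holds for almost every $q$. By Egorov's theorem, there is a compact
set $B$ on which this property and the convergence in Lemma~\ref{lem:conv} hold
uniformly in $q$, and which fills at least half of the coordinate ball of radius
$\delta\ell$ about $\ell v$.

For $q\in B$ and $0<\sigma\leq1$, let $P^\lambda_\sigma(q)$ be the point with
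affine parameter $\sigma$ on the maximizing geodesic from $p$ to $q$, and let
$V_\lambda^a$ be the tangent there. Define $P_\sigma(q)$ and $V^a$ in the same way
for $[p,q]$. Then
\begin{equation}\label{V}
V=\ell\,(v+O(\delta)),\qquad \tau(p,q)^2=\ell^2(1+O(\delta)).
\end{equation}
The map $P^\lambda_\sigma$ is smooth and injective on $\Omega_p$. It rescales
proper time by $\sigma$, so its Jacobian with respect to $\mu_\lambda$ is
$J^\lambda_\sigma=\sigma\exp(-\int_{\sigma u}^{u}\theta\,ds)$, where $u=u(q)$.
Insert \eref{theta2}, exchange the order of integration, and use $e^z\geq1+z$.
This gives
\begin{equation}\label{jac}
J^\lambda_\sigma\geq\sigma^4(1-C\ell^2),\qquad
16J^\lambda_{1/2}\geq1+\int_0^1k(\sigma)\,
R^\lambda_{ab}V_\lambda^aV_\lambda^b\,d\sigma .
\end{equation}
Here $k(\sigma)=\sigma\min(\sigma,1-\sigma)$, so that $\int_0^1k\,d\sigma=1/8$.
For the background, the volume density in normal coordinates about $p$ is
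$1-\frac16R_{ab}V^aV^b+O(|V|^3)$. Hence the Jacobian of $P_\sigma$ with respect to
$\mu$ satisfies
\begin{equation}\label{jac0}
J_\sigma=\sigma^4(1+O(\ell^2)),\qquad
16J_{1/2}=1+{\textstyle\frac18}\ell^2R_{ab}(x_0)v^av^b+O(\delta\ell^2).
\end{equation}

The sets $P^\lambda_\sigma(B)$ lie in $E$, within a distance of the compact set
$P_\sigma(B)$ that tends to zero. Since $\mu_\lambda/\mu\to1$ uniformly on $E$,
\begin{equation}\label{usc}
\limsup\int_BJ^\lambda_{1/2}\,d\mu_\lambda
=\limsup\mu_\lambda(P^\lambda_{1/2}B)\leq\mu(P_{1/2}B)=\int_BJ_{1/2}\,d\mu .
\end{equation}

It remains to estimate the curvature term in \eref{jac}. Put
$\psi_\lambda=S^\lambda_{ab}v^av^b$ and $\psi=S_{ab}v^av^b$. Since $S^\lambda_{ab}$
is bounded and is nonnegative on $V_\lambda^a$, we have
$S^\lambda_{ab}V_\lambda^aV_\lambda^b\geq S^\lambda_{ab}V^aV^b-C\ell|V_\lambda-V|$.
(When $|V_\lambda-V|\geq\ell$, the right side is nonpositive for large $C$.) With
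\eref{lower} and \eref{V}, this gives
\begin{equation}\label{ric}
R^\lambda_{ab}V_\lambda^aV_\lambda^b\geq
\ell^2\left(\psi_\lambda(P^\lambda_\sigma q)-\Lambda-C\delta\right)
-C\ell|V_\lambda-V| .
\end{equation}
The integral of the last term over $q$ and $\sigma$ tends to zero, by
Lemma~\ref{lem:conv}.

Fix $\sigma$. Let $m_\lambda$ and $m$ be the densities, with respect to $\mu$, of
the images of $\mu_\lambda|_B$ under $P^\lambda_\sigma$ and of $\mu|_B$ under
$P_\sigma$. By \eref{jac} and \eref{jac0}, $m_\lambda\leq\sigma^{-4}(1+C\ell^2)$
everywhere and $m\geq\sigma^{-4}(1-C\ell^2)$ on $P_\sigma(B)$. Moreover,
$m_\lambda$ vanishes outside a shrinking neighborhood of $P_\sigma(B)$. Thus
$\limsup\int\max(m_\lambda-m,0)\,d\mu\leq C\ell^2\mu(B)$. Since the total masses
agree in the limit, the same bound holds for $\int|m_\lambda-m|\,d\mu$. The
functions $\psi_\lambda$ are bounded and converge weakly to $\psi$, so
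\begin{equation}\label{weak}
\liminf\int_B\psi_\lambda(P^\lambda_\sigma q)\,d\mu_\lambda
\geq\int_B\psi(P_\sigma q)\,d\mu-C\ell^2\mu(B).
\end{equation}
Combine \eref{jac}--\eref{weak}, apply Fatou's lemma in $\sigma$, and divide by
$\ell^2\mu(B)/8$. The result is
\begin{equation}
R_{ab}(x_0)v^av^b\geq8\int_0^1k(\sigma)
\left[\frac1{\mu(B)}\int_B\psi(P_\sigma q)\,d\mu\right]d\sigma-\Lambda-C\delta .
\end{equation}
For fixed $\delta$ and $\sigma$, the bracket is an average of $\psi$ over a set
within distance $C\ell$ of $x_0$, with density $O(\ell^{-4})$. Since $x_0$ is a
Lebesgue point, it tends to $\psi(x_0)$ as $\ell\to0$. It is also uniformly
bounded. Letting first $\ell\to0$ and then $\delta\to0$ gives \eref{goal}, and
Theorem~\ref{thm} is proved.\done

\section*{References}
\begin{thebibliography}{99}

\bibitem{GW15} Green S R and Wald R M 2015 Comments on backreaction
(arXiv:1506.06452)

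\bibitem{Buchert} Buchert T et al 2015 Is there proof that backreaction of
inhomogeneities is irrelevant in cosmology? \emph{Class. Quantum Grav.}
\textbf{32} 215021 (arXiv:1505.07800)

\bibitem{GW11} Green S R and Wald R M 2011 A new framework for analyzing the
effects of small scale inhomogeneities in cosmology \emph{Phys. Rev.} D
\textbf{83} 084020 (arXiv:1011.4920)

\bibitem{HL} Huneau C and Luk J 2024 Burnett's conjecture in generalized wave
coordinates (arXiv:2403.03470)

\bibitem{Burnett} Burnett G A 1989 The high-frequency limit in general relativity
\emph{J. Math. Phys.} \textbf{30} 90

\bibitem{MRS} Mondino A, Ryborz V and S\"amann C 2026 Stability of synthetic
timelike Ricci bounds under $C^0$-limits and applications to impulsive
gravitational waves (arXiv:2605.03172)

\bibitem{Korzynski} Korzy\'nski M 2014 Backreaction and continuum limit in a
closed universe filled with black holes \emph{Class. Quantum Grav.} \textbf{31}
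085002 (arXiv:1312.0494)

\bibitem{Benko} Benko T and Stavrov Allen I 2021 Brill--Lindquist--Riemann sums
and their limits (arXiv:2103.11036)

\bibitem{Lattices} Bentivegna E et al 2018 Black-hole lattices as cosmological
models (arXiv:1801.01083)

\bibitem{HH} Hartle J B and Hawking S W 1972 Solutions of the Einstein--Maxwell
equations with many black holes \emph{Commun. Math. Phys.} \textbf{26} 87

\bibitem{IW} Ishibashi A and Wald R M 2006 Can the acceleration of our universe be
explained by the effects of inhomogeneities? \emph{Class. Quantum Grav.}
\textbf{23} 235

\bibitem{CM} Cavalletti F and Mondino A 2024 Optimal transport in Lorentzian
synthetic spaces, synthetic timelike Ricci curvature lower bounds and applications
\emph{Camb. J. Math.} \textbf{12} 417

\bibitem{CC} Cheeger J and Colding T H 1996 Lower bounds on Ricci curvature and
the almost rigidity of warped products \emph{Ann. Math.} \textbf{144} 189

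\bibitem{CDL} Crippa G and De Lellis C 2008 Estimates and regularity results for
the DiPerna--Lions flow \emph{J. Reine Angew. Math.} \textbf{616} 15

\bibitem{DS} Dong C and Song A 2025 Stability of Euclidean 3-space for the
positive mass theorem \emph{Invent. Math.} \textbf{239} 287

\bibitem{BEE} Beem J K, Ehrlich P E and Easley K L 1996 \emph{Global Lorentzian
Geometry} 2nd edn (New York: Dekker)

\bibitem{McCann} McCann R J 2020 Displacement convexity of Boltzmann's entropy
characterizes the strong energy condition from general relativity \emph{Camb. J.
Math.} \textbf{8} 609 (arXiv:1808.01536)

\bibitem{Moretti} Moretti V 2003 Aspects of noncommutative Lorentzian geometry for
globally hyperbolic spacetimes \emph{Rev. Math. Phys.} \textbf{15} 1171
(arXiv:gr-qc/0203095)

\end{thebibliography}

\end{document}
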